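\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{intropoly}{Theorem \ref{thm:poly}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\Bbbk}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\CA{\mathcal{A}}
\newcommand\CC{\mathcal{C}}
\newcommand\CI{\mathcal{I}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}

\title{An elementary proof of the Hartwig--Serganova theorem on primitive quotients}
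\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a finite-dimensional simple Lie algebra over an algebraically closed field of
characteristic zero. Hartwig and Serganova proved that a primitive quotient of $U(\g)$ is a twisted
generalized Weyl algebra on the Serre generators exactly when it has a faithful simple weight module
with one-dimensional weight spaces. We give a short proof which is uniform in $\g$ and uses neither
the classification of such modules nor Duflo's theorem.

The main step is an argument with finite differences. It shows that if the zero weight space of an
infinite-dimensional primitive quotient is commutative, then it is the enveloping algebra of the
Cartan subalgebra.
\end{abstract}

\tableofcontents

\section{Preliminaries}

\subsection{Introduction}

A twisted generalized Weyl (TGW) algebra, in the sense of Mazorchuk and Turowska \cite{MazTur1999},
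is a graded algebra generated over a base ring $R$ by elements $X_i,Y_i$ which commute with $R$ up
to automorphisms $\si_i^{\pm1}$ and whose products $Y_iX_i$, $X_iY_i$ lie in $R$. The Serre
generators of a simple Lie algebra $\g$ behave in this way in some primitive quotients of $U(\g)$.
Sergeev \cite{Sergeev2001} found such quotients in type $A_2$, and Hartwig and Serganova
\cite{HarSer2016} determined all of them. Their theorem is the equivalence of (a) and (b) below.

\begin{intromain}
Let $\g$ be a finite-dimensional simple Lie algebra over an algebraically closed field of
characteristic zero, with Serre generators $e_i,f_i$. For a primitive ideal $J$ of $U(\g)$ the
following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $J$ is the kernel of a homomorphism $\psi$ from $U(\g)$ onto a not necessarily abelian TGW
algebra, with $\psi(e_i)=X_i$ and $\psi(f_i)=Y_i$;
\item $J$ is the annihilator of a simple completely pointed $\g$-module;
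\item the zero weight space of $U(\g)/J$ is commutative.
\end{enumerate}
\end{intromain}

The only earlier proof we know is that of \cite{HarSer2016}. It obtains (b) from (a) by way of (c)
and Duflo's theorem \cite{Duflo1977}. For the converse, the classification of Benkart, Britten and
Lemire \cite{BenBriLem1997} reduces the infinite-dimensional case to types $A$ and $C$ and realizes
the modules by differential operators. The annihilators are then computed with Mathieu's commuting
roots \cite{Mathieu2000}. Finally the quotients are identified, type by type, with TGW algebras
built from multiquivers. This requires theorems on the faithfulness and local surjectivity of a
representation of those algebras, and a result on their quotients.

We replace all of these ingredients by the following statement, in which $\h$ is the Cartan
subalgebra.

\begin{intropoly}
Let $A$ be an infinite-dimensional primitive quotient of $U(\g)$ whose zero weight space $A_0$ is
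commutative. Then the natural map $U(\h)\to A_0$ is an isomorphism, and every nonzero ideal of $A$
has nonzero intersection with $A_0$.
\end{intropoly}

The idea is that, once the Serre generators are inverted, $\ad e_i$ acts on $A_0$ as a difference
operator followed by multiplication by $e_i$. Since $\ad e_i$ is locally nilpotent, each element of
$A_0$ is killed by all differences of high order, and so it is a polynomial. Then (a) holds with
translations for the $\si_i$, and any character of $U(\h)$ that is not integral yields a module as
in (b).

Several of the tools are borrowed. The treatment of finite-dimensional quotients by permuting weights
comes from \cite{HarSer2016}, and Lemma~\ref{lem:monomials} is a form of
\cite[Lem.~3.2]{Hartwig2006}. Localization at root vectors is classical; see \cite{BorRen1975} and
\cite[Lem.~4.2]{Mathieu2000}. Futorny and Hartwig \cite{FutHar2010} localize a given TGW algebra to
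obtain a crossed product, and we go in the opposite direction. The last part of
Lemma~\ref{lem:fixed} is the usual proof that primitive ideals are rational \cite[\S4.1]{Dixmier}.
The argument with differences is a discrete version of the Taylor expansion along a locally
nilpotent derivation \cite{NouGab1967}, which was recently applied to a root vector localization of
$U(\g)$ by Liu \cite{Liu2026}. We prove what we need from these sources, and quote only the
standard facts listed in Section~\ref{sec:notation}.

Section~\ref{sec:criterion} gives a criterion for a quotient of $U(\g)$ to be a TGW algebra.
Theorem~\ref{thm:poly} is proved in Section~\ref{sec:localization}, and Theorem~\ref{thm:main} in
Section~\ref{sec:main}. The appendix deals with a convention that affects only the trivial module.
The other results of \cite{HarSer2016}, such as those on multiquivers and the explicit models in
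types $A$ and $C$, are neither used nor reproved.

\subsection{Notation and standard facts}\label{sec:notation}

The field $\K$ is algebraically closed of characteristic zero. Associative algebras are unital, and
ideals are two-sided unless we say otherwise. We fix a finite-dimensional simple Lie algebra $\g$
with Serre generators $e_i,f_i$ $(1\le i\le n)$. The elements $h_i=[e_i,f_i]$ span $\h$, the simple
roots are $\al_i$, the root lattice is $Q$, and $U=U(\g)$. A weight module is \emph{completely
pointed} if its weight spaces have dimension at most one.

Let $A$ be a quotient of $U$. Elements of $\g$ and their images in $A$ are denoted by the same
letters. The adjoint action of $\h$ gives a gradation $A=\bigoplus_{\al\in Q}A_\al$ for which every
ideal is graded. The derivations $\ad e_i$ and $\ad f_i$ are locally nilpotent on $A$. A \emph{word}
is a product, possibly empty, of Serre generators. Words span $A$, and there is a word of every
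degree in $Q$.

We use the following facts.
\begin{itemize}
\item (Poincar\'e--Birkhoff--Witt) The ordered monomials in any basis of $\g$ form a basis of $U$,
and $U$ is left and right noetherian.
\item (Ore) Let $S$ be a multiplicative set of non-zero-divisors in an algebra $A$, with
$Sa\cap As\neq\emptyset$ for all $a\in A$, $s\in S$. Then $A$ embeds in an algebra $S^{-1}A$ in which
the elements of $S$ are invertible and every element has the form $s^{-1}a$.
\item (Schur's lemma, in the form due to Quillen \cite{Quillen1969}) Every endomorphism of a simple
$U$-module is a scalar.
\item (Burnside) If $N$ is a finite-dimensional simple $U$-module, then $U\to\End_\K(N)$ is onto.
\end{itemize}
Note also that if $N$ is a faithful simple $A$-module and $I$ is a nonzero ideal of $A$, then
\begin{equation}\label{eq:Iv}
Iv=IAv=IN=N\qquad\text{for all nonzero } v\in N.
\end{equation}
Hence a product of two nonzero ideals of $A$ is nonzero, so the left and right annihilators of $I$
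in $A$ vanish.

\subsection{Background on TGW algebras}

\begin{dfn}[TGW algebra]\label{dfn:tgw}
Let $R$ be a $\K$-algebra with center $Z(R)$ and automorphisms $\si_1,\dots,\si_n$. Let
$t_1,\dots,t_n\in Z(R)$, and let $\mu_{ij}\in\K\setminus\{0\}$ for $i\ne j$. Denote by $\CC$ the
algebra obtained from $R$ by adjoining $X_i,Y_i$ subject to
\begin{equation}\label{eq:tgw}
\begin{gathered}
X_ir=\si_i(r)X_i,\qquad Y_ir=\si_i^{-1}(r)Y_i\qquad(r\in R),\\
Y_iX_i=t_i,\qquad X_iY_i=\si_i(t_i),\qquad X_iY_j=\mu_{ij}Y_jX_i\quad(i\neq j).
\end{gathered}
\end{equation}
It is graded by $Q\simeq\Z^n$, with $R$, $X_i$, $Y_i$ in degrees $0$, $\al_i$, $-\al_i$. Let $\CI$
be the largest graded ideal with $\CI\cap\CC_0=0$. The \emph{TGW algebra} $\CA_\mu(R,\si,t)$ is
$\CC/\CI$. It is called \emph{abelian} if the $\si_i$ commute, which we do not assume.
\end{dfn}

\begin{lem}\label{lem:monomials}
Every monomial of degree zero in the $X_i,Y_i$ lies in the image of $Z(R)$ in $\CC$. In particular
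$\CC_0$ is the image of $R$.
\end{lem}

\begin{proof}
A factor $X_iY_i$ or $Y_iX_i$ lies in the image of $Z(R)$ and can be moved out to the left, since
automorphisms preserve $Z(R)$. By induction on length, it suffices to produce such a factor in a
nonempty monomial of degree zero, using the last relation in \eqref{eq:tgw}. Move the $Y$'s to the
left. If no factor $X_iY_i$ appears on the way, we reach a multiple of
$Y_{i_1}\cdots Y_{i_m}X_{j_1}\cdots X_{j_m}$. The index $i_m$ occurs among $j_1,\dots,j_m$, so we
can move $Y_{i_m}$ to the right until it meets the first $X_{i_m}$.
\end{proof}

\subsection{A criterion for being a TGW algebra}\label{sec:criterion}

\begin{prp}\label{prp:criterion}
Let $A$ be a quotient of $U$ such that $A_0$ is commutative and has nonzero intersection with every
nonzero ideal. Suppose that some algebra containing $A$ has invertible elements $x_1,\dots,x_n$ with
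\[
x_iA_0x_i^{-1}=A_0,\qquad e_i\in x_iA_0,\qquad f_i\in A_0x_i^{-1}.
\]
Put $\si_i(r)=x_irx_i^{-1}$, $t_i=f_ie_i$ and $\mu_{ij}=1$. Then there is an isomorphism
$\CA_\mu(A_0,\si,t)\to A$ with $X_i\mapsto e_i$ and $Y_i\mapsto f_i$.
\end{prp}

\begin{proof}
Write $e_i=x_ia_i$ and $f_i=b_ix_i^{-1}$ with $a_i,b_i\in A_0$. Then $t_i=b_ia_i$, and the
commutativity of $A_0$ gives
\[
e_ir=\si_i(r)e_i,\qquad f_ir=\si_i^{-1}(r)f_i,\qquad e_if_i=\si_i(a_ib_i)=\si_i(t_i)
\qquad(r\in A_0).
\]
Also $e_if_j=f_je_i$ for $i\neq j$. So there is a graded surjection $\theta:\CC\to A$ which extends
the identity of $A_0$ and sends $X_i,Y_i$ to $e_i,f_i$. By Lemma~\ref{lem:monomials} it is injective
on $\CC_0$, whence $\ker\theta\subseteq\CI$. The ideal $\theta(\CI)$ has zero intersection with
$A_0$, so it is zero. Thus $\ker\theta=\CI$.
\end{proof}

\section{Infinite-dimensional primitive quotients}\label{sec:localization}

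In this section $A$ is an infinite-dimensional primitive quotient of $U$.

\subsection{Inverting the Serre generators}

\begin{lem}\label{lem:ore}
The set $S\subseteq A$ of words consists of non-zero-divisors and satisfies the Ore condition.
\end{lem}

\begin{proof}
Let $V\subseteq\g$ be the span of the elements that are nilpotent in $A$. For a Serre generator $x$
and $c\in\K$, the automorphisms $\exp(c\ad x)$ of $\g$ and of $A$ are compatible, so
$\exp(c\ad x)V=V$. Taking the coefficient of $c$ gives $[x,V]\subseteq V$. Thus $V$ is an ideal of
$\g$. If $V=\g$, then $\g$ has a basis of elements nilpotent in $A$, and $\dim A<\infty$ by the
Poincar\'e--Birkhoff--Witt theorem. Hence $V=0$, and no Serre generator is nilpotent in $A$.

Fix a Serre generator $x$. Since $x^ma=\sum_j\binom mj(\ad x)^j(a)\,x^{m-j}$ and $\ad x$ is locally
nilpotent, for any $a\in A$ and $k\ge0$ we have
\begin{equation}\label{eq:ore}
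x^ma\in Ax^k\qquad\text{for all large } m.
\end{equation}
Therefore the right ideal $T=\{b\in A\mid x^kb=0\text{ for some }k\}$ is two-sided. As $A$ is
noetherian, $x^kT=0$ for a single $k$. Since $x^k\ne0$ and a nonzero ideal has zero annihilator,
$T=0$. Exchanging left and right, we also find that $bx=0$ implies $b=0$. So words are
non-zero-divisors.

The condition that $Sa\cap As\ne\emptyset$ for all $a$ holds for $s=x$ by \eqref{eq:ore}. It passes
from $s_1$ and $s_2$ to their product, because $s'a=a's_2$ and $s''a'=a''s_1$ imply
$s''s'a=a''s_1s_2$.
\end{proof}

Let $D=S^{-1}A$, and let $D_0\supseteq A_0$ be the centralizer of $\h$ in $D$. Since $e_i$ is a
weight vector, the formula $\si_i(r)=e_ire_i^{-1}$ defines an automorphism of $D_0$.

\begin{lem}\label{lem:fixed}
Assume that $A_0$ is commutative. Then $D_0$ is commutative, the $\si_i$ commute with each other,
and only scalars are fixed by all of them.
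\end{lem}

\begin{proof}
If $s^{-1}a$ commutes with $\h$, then $a$ is homogeneous of the same degree as the word $s$.
Multiplying $s$ and $a$ on the left by a word of the opposite degree, we may assume $s,a\in A_0$.
Thus $D_0$ is generated by elements of $A_0$ and inverses of such elements, so it is commutative.
The automorphisms $\si_i\si_j$ and $\si_j\si_i$ differ by conjugation by
$(e_je_i)^{-1}e_ie_j\in D_0$, so they are equal.

Let $z\in D_0$ be fixed by all $\si_i$. It commutes with each $e_i$ and with each
$f_i=(f_ie_i)e_i^{-1}$, hence with $A$. So $I=\{a\in A\mid za\in A\}$ is an ideal, and it contains
a word $s$, namely a denominator of $z$. Let $N$ be a faithful simple $A$-module and fix a nonzero
$v\in N$. By \eqref{eq:Iv} we have $N=Iv$. The rule
\[
av\longmapsto(za)v\qquad(a\in I)
\]
is well defined: if $av=0$, then $I(za)v=(zI)av=0$, and so $(za)v=0$ by \eqref{eq:Iv}. It is an
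$A$-linear endomorphism of $N$, hence a scalar $c$. The ideal $(z-c)I$ of $A$ kills $v$, so it is
zero by \eqref{eq:Iv}. In particular $(z-c)s=0$, and $z=c$.
\end{proof}

\subsection{The zero weight space}

\begin{thm}\label{thm:poly}
Let $A$ be an infinite-dimensional primitive quotient of $U(\g)$ whose zero weight space $A_0$ is
commutative. Then the natural map $U(\h)\to A_0$ is an isomorphism, and every nonzero ideal of $A$
has nonzero intersection with $A_0$.
\end{thm}

\begin{proof}
A nonzero ideal contains a nonzero homogeneous element. Its product with a word of the opposite
degree lies in $A_0$ and is nonzero by Lemma~\ref{lem:ore}. This proves the second claim.

For the first, consider the commuting difference operators $\Delta_i=\si_i-\Id$ on $D_0$. For
$p\in\Z_{\ge0}^n$ put $\Delta^p=\prod_i\Delta_i^{p_i}$ and $|p|=\sum_ip_i$, and let
\[
F_m=\{r\in D_0\mid\Delta^pr=0\text{ whenever }|p|=m\}.
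\]
For $r\in D_0$ we have $[e_i,re_i^k]=(\Delta_ir)e_i^{k+1}$, and therefore
\begin{equation}\label{eq:difference}
(\ad e_i)^k(r)=(\Delta_i^kr)\,e_i^k.
\end{equation}
If $r\in A_0$, the left side vanishes for large $k$. Hence $A_0\subseteq\bigcup_mF_m$.

Let $u_1,\dots,u_n$ be the basis of $\h$ with $\al_i(u_j)=-\delta_{ij}$, so that
$\si_i(u_j)=u_j+\delta_{ij}$. The polynomials $\binom up=\prod_j\binom{u_j}{p_j}$ form a basis of
$U(\h)$. By Pascal's rule, their images in $A_0$ satisfy
\begin{equation}\label{eq:pascal}
\Delta^q\binom up=\delta_{pq}\qquad\text{whenever }|q|\ge|p|.
\end{equation}
These images are linearly independent: given a nontrivial relation, apply $\Delta^q$ for an index
$q$ occurring in it with $|q|$ maximal.

It remains to show that $F_m$ lies in their span. This is clear for $F_0=0$. If $r\in F_{m+1}$ and
$|p|=m$, then $c_p=\Delta^pr$ is fixed by all $\si_i$, so $c_p\in\K$ by Lemma~\ref{lem:fixed}. By
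\eqref{eq:pascal},
\[
r-\sum_{|p|=m}c_p\binom up\in F_m,
\]
and induction on $m$ completes the proof.
\end{proof}

\section{Primitive quotients which are TGW algebras}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\g$ be a finite-dimensional simple Lie algebra over an algebraically closed field of
characteristic zero, with Serre generators $e_i,f_i$. For a primitive ideal $J$ of $U(\g)$ the
following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $J$ is the kernel of a homomorphism $\psi$ from $U(\g)$ onto a not necessarily abelian TGW
algebra, with $\psi(e_i)=X_i$ and $\psi(f_i)=Y_i$;
\item $J$ is the annihilator of a simple completely pointed $\g$-module;
\item the zero weight space of $U(\g)/J$ is commutative.
\end{enumerate}
\end{thm}

\begin{proof}
Put $A=U/J$.

\smallskip
(a)$\Rightarrow$(c): The words of degree zero span $A_0$, and they commute with each other by
Lemma~\ref{lem:monomials}.

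\smallskip
(b)$\Rightarrow$(c): The algebra $A_0$ acts faithfully on the module, and it acts diagonally in a
basis of weight vectors.

\smallskip
(c)$\Rightarrow$(a),(b) when $\dim A=\infty$: By Theorem~\ref{thm:poly} we have $A_0=U(\h)$, on
which conjugation by $e_i\in D$ is a translation, and every nonzero ideal has nonzero intersection
with $A_0$. Since $f_i=(f_ie_i)e_i^{-1}$, Proposition~\ref{prp:criterion} applies with $x_i=e_i$ and
gives (a).

Choose $\la\in\h^*$ with $\la(h_i)\notin\Z$ for some $i$, and let $\mathfrak m$ be the corresponding
maximal ideal of $A_0=U(\h)$. The left ideal $A\mathfrak m$ is proper, as its component of degree
zero is $\mathfrak m$. Let $M$ be a simple quotient of $A/A\mathfrak m$. It is generated by a vector
of weight $\la$, so it is a weight module, and it is infinite-dimensional because $\la$ is not
integral. For a nonzero $v\in M_\nu$, the equality $M=Av$ gives $M_\nu=A_0v=\K v$. Thus $M$ is
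completely pointed.

The algebra $A'=A/\Ann_AM$ is again an infinite-dimensional primitive quotient of $U$ with
commutative zero weight space. By Theorem~\ref{thm:poly} for $A'$, the map $A_0=U(\h)\to A'$ is
injective. So $\Ann_AM$ has zero intersection with $A_0$, and is therefore zero. This gives (b).

\smallskip
(c)$\Rightarrow$(a),(b) when $\dim A<\infty$: A faithful simple $A$-module $M$ is
finite-dimensional, hence a weight module, and $A=\End_\K(M)$ is a simple algebra. We have
$A_0=\prod_\nu\End_\K(M_\nu)$, so (c) implies (b), and $A_0$ is the algebra of diagonal matrices in
a weight basis $\{v_\nu\}$.

On the finite set of weights of $M$, the rule $\nu\mapsto\nu+\al_i$ is a partially defined
injection. Extend it to a permutation $\pi_i$, and define $x_i\in A$ by $x_iv_\nu=v_{\pi_i(\nu)}$.
The permutation matrix $x_i$ normalizes $A_0$. For every weight $\nu$ we have
\[
e_iv_\nu\in\K v_{\pi_i(\nu)},\qquad f_iv_\nu\in\K v_{\pi_i^{-1}(\nu)},
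\]
since these vectors vanish unless $\nu+\al_i$, respectively $\nu-\al_i$, is a weight. Thus
$x_i^{-1}e_i$ and $f_ix_i$ are diagonal, and Proposition~\ref{prp:criterion} gives (a).
\end{proof}

\begin{rem}
When $\dim A=\infty$, the TGW algebra obtained is abelian, its base ring is the polynomial ring
$U(\h)$, and the $t_i$ are non-zero-divisors. In \cite{HarSer2016} these properties come from the
explicit models in types $A$ and $C$.
\end{rem}

\section{Appendix: The trivial module}

Definition~\ref{dfn:tgw} allows $t_i=0$, as does \cite[Def.~2.1]{FutHar2010}, whereas the definition
in \cite{HarSer2016} asks for $t_i\neq0$. If our construction gives $t_i=0$, then
$h_i=\si_i(t_i)-t_i=0$ in $A$, and $\g\subseteq J$ because $\g$ is simple. So the proof above works
under either convention unless $J=\g U$, the annihilator of the trivial module. For this ideal the
construction in \cite{HarSer2016} also gives $t_i=0$. We record what happens if $t_i\ne0$ is imposed.

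For $n\ge2$, condition (a) still holds for $J=\g U$. Take $R=\K\times\K$, $\si_i=\Id$,
$t_i=\varepsilon=(0,1)$ and $\mu_{ij}=2$. The idempotent $\varepsilon$ is central in $\CC$. In
$\varepsilon\CC$ we have $Y_i=X_i^{-1}$, and hence $X_1X_2=2X_2X_1=4X_1X_2$. Thus $\varepsilon=0$ in
$\CC$. The first projection $R\to\K$ extends by $X_i,Y_i\mapsto0$ to a graded homomorphism
$\CC\to\K$, which is injective on $\CC_0$ by Lemma~\ref{lem:monomials}. Its kernel is therefore
$\CI$, and $\CA_\mu(R,\si,t)=\K=U/\g U$.

For $n=1$, the assignment $X_1\mapsto x$, $Y_1\mapsto t_1x^{-1}$ defines a homomorphism from $\CC$
to the skew Laurent ring $R[x^{\pm1};\si_1]$ which is the identity on $R$. So $R$ embeds in $\CC$,
and hence in $\CC/\CI$. If $\ker\psi=\g U$, then $t_1=\psi(f_1e_1)=0$. Thus for the trivial
$\mathfrak{sl}_2$-module the theorem is true only if $t_1=0$ is allowed.

\begin{thebibliography}{99}

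\bibitem{BenBriLem1997}
G.~Benkart, D.~Britten and F.~Lemire,
\emph{Modules with bounded weight multiplicities for simple Lie algebras},
Math. Z. 225 (1997), 333--353.

\bibitem{BorRen1975}
W.~Borho and R.~Rentschler,
\emph{Oresche Teilmengen in Einh\"ullenden Algebren},
Math. Ann. 217 (1975), 201--210.

\bibitem{Dixmier}
J.~Dixmier,
\emph{Enveloping Algebras},
Grad. Stud. Math. 11, Amer. Math. Soc., 1996.

\bibitem{Duflo1977}
M.~Duflo,
\emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de
Lie semi-simple},
Ann. of Math. 105 (1977), 107--120.

\bibitem{FutHar2010}
V.~Futorny and J.~T.~Hartwig,
\emph{Twisted Weyl algebras, crossed products, and representations},
arXiv:1005.0341.

\bibitem{Hartwig2006}
J.~T.~Hartwig,
\emph{Locally finite simple weight modules over twisted generalized Weyl algebras},
J. Algebra 303 (2006), 42--76.

\bibitem{HarSer2016}
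J.~T.~Hartwig and V.~Serganova,
\emph{Twisted generalized Weyl algebras and primitive quotients of enveloping algebras},
Algebr. Represent. Theory 19 (2016); arXiv:1504.05361.

\bibitem{Liu2026}
G.~Liu,
\emph{Root vector localization and minimal nilpotent finite $W$-algebras},
arXiv:2611.05855.

\bibitem{Mathieu2000}
O.~Mathieu,
\emph{Classification of irreducible weight modules},
Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem{MazTur1999}
V.~Mazorchuk and L.~Turowska,
\emph{Simple weight modules over twisted generalized Weyl algebras},
Comm. Algebra 27 (1999), 2613--2625.

\bibitem{NouGab1967}
Y.~Nouaz\'e and P.~Gabriel,
\emph{Id\'eaux premiers de l'alg\`ebre enveloppante d'une alg\`ebre de Lie nilpotente},
J. Algebra 6 (1967), 77--99.

\bibitem{Quillen1969}
D.~Quillen,
\emph{On the endomorphism ring of a simple module over an enveloping algebra},
Proc. Amer. Math. Soc. 21 (1969), 171--172.

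\bibitem{Sergeev2001}
A.~Sergeev,
\emph{Enveloping algebra $U(\mathfrak{gl}(3))$ and orthogonal polynomials in several discrete
indeterminates},
in Noncommutative Structures in Mathematics and Physics, Kluwer, 2001.

\end{thebibliography}

\end{document}
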